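\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eq}{\Psi^{\rm eq}}
\newcommand{\GK}{P^{\rm GK}}
\newcommand{\pot}{P^{\rm pot}}
\newcommand{\R}{\mathbb{R}}

\title{\textbf{Limits of uniqueness of the thermodynamic projector\\ and a smooth projector for independent subsystems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain three results on projecting dissipative kinetics onto an ansatz manifold. First, the uniqueness theorem for the Gorban--Karlin thermodynamic projector is false as stated in dimension two and higher. We describe all projectors that preserve dissipation and prove a corrected theorem, valid in Banach spaces: the Gorban--Karlin projector is the only rule that preserves dissipation, is continuous at equilibria, and allows reduction in stages.

Second, this projector has two defects. It is generically not differentiable at equilibrium, and it can violate the second law in a subsystem that interacts with nothing. No continuous rule based on the point and the tangent space removes the first defect, and no local rule removes the second.

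Third, we remove both defects by a nonlocal construction. On each ansatz whose entropic gradient flow converges to equilibrium, there is exactly one dissipation-preserving projector generated by a conormal potential. It is smooth, analytic for analytic data, and preserves the entropy production of every independent subsystem. For quadratic entropy, this last property forces its first variation at a flat ansatz.
\end{abstract}

\section*{Introduction}

A reduced kinetic model needs an ansatz manifold $\Omega$ and a field of projectors $P_\Psi$ onto its tangent spaces $T=T_\Psi$. The equation $d\Psi/dt=J(\Psi)$ is then replaced by
\begin{equation}
\frac{d\Psi}{dt}=P_\Psi J(\Psi),\qquad \Psi\in\Omega .
\end{equation}
A field $J$ is \emph{dissipative} if the entropy $S$ does not decrease along it. The projector \emph{preserves dissipation} if the projection of every smooth dissipative field is dissipative. Three questions arise:
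\begin{enumerate}
\item Which projectors preserve dissipation?
\item What further requirement selects one of them?
\item Can the selected projector be smooth, and keep independent systems independent?
\end{enumerate}

Let $\mu=D_\Psi S$, and let $\langle x|z\rangle=-D^2_\Psi S(x,z)$ be the entropic scalar product, with $|x|^2=\langle x|x\rangle$. Let $P^\perp$ be the orthogonal projector onto $T$, and put $Q=1-P^\perp$. We write composition by juxtaposition. Define the gradient $X\in T$ of $S|_\Omega$ and the normal part $\rho$ of $\mu$ by
\begin{equation}
\langle X|v\rangle=\mu(v)\quad(v\in T),\qquad \rho=\mu Q .
\end{equation}
The projector of Gorban and Karlin \cite{GK04} is
\begin{equation}\label{GK}
\GK x=P^\perp x+\frac{\rho(x)}{|X|^2}\,X ,
\end{equation}
with $\GK=P^\perp$ at equilibrium. It preserves dissipation because it satisfies the condition $\ker P\subset\ker\mu$ of \cite{GK92}. Theorem 1 of \cite{GK04} asserts that every smooth dissipation-preserving projector field equals (\ref{GK}). The assertion is repeated in the survey \cite{GK14}. The closest recent work, by Stasenko and Kirdin \cite{SK}, reaches the same conclusion. There the projector depends on the point and the tangent space and is required to be smooth.

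Other approaches assume more about the ansatz or the equation. Jin and Li \cite{JL} project orthogonally and preserve dissipation under conditions on the manifold. Schulze \cite{Sch} and Glas and Mu \cite{GM} build test spaces from the structure of a given port-Hamiltonian system. Here, as in \cite{GK04,SK}, the projector may use only $S$ and $\Omega$.

The uniqueness assertion can be read in two ways. For a fixed ansatz it is false (Section 1). For a universal formula $P(\Psi,T)$, its smoothness hypothesis cannot be met (Theorem 2). Theorem 1 below is a correct replacement. Our main result is Theorem 4, which constructs a projector with the two properties in question 3. By Theorems 2 and 3, these properties are out of reach of formulas such as (\ref{GK}).

\section{Projectors that preserve dissipation}

\subsection{The criterion}

Let $E$ be a real Banach space, $U\subset E$ an open convex set, and $S\in C^\infty(U)$. We assume $\langle x|x\rangle>0$ for $x\neq0$, but this product need not generate the norm of $E$. Thus the entropy $-\int\Psi\ln(\Psi/\eq)$ is covered, with $\Psi/\eq$ bounded above and away from zero. The equilibrium $\eq$ is the point where $\mu=0$.

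An \emph{ansatz} is a connected smooth submanifold $\Omega\subset U$ of finite dimension $m\ge1$ that contains $\eq$ and is transversal: $\mu|_T\ne0$ for $\Psi\neq\eq$. All projectors are bounded. Since $m$ is finite, $P^\perp$, $X$ and $\rho$ are smooth on $\Omega$.

Put $T_0=T\cap\ker\mu$. Formula (\ref{GK}) gives $\mu\GK=\mu$, and $\langle\GK x|v\rangle=\langle x|v\rangle$ for $v\in T_0$. Hence, at every point,
\begin{equation}\label{ker}
\ker\GK=\{x:\ \mu(x)=0,\ x\perp T_0\}.
\end{equation}

Near equilibrium we use a chart $\Psi=F(y)$ with $F(0)=\eq$, and identify $y$ with $F'(0)y\in E$. The Hessian of $S\circ F$ at $0$ is $-\langle\,|\,\rangle$, so
\begin{equation}\label{euler}
X=-y+O(|y|^2).
\end{equation}
In particular, a small piece of any submanifold through $\eq$ is an ansatz.

The following criterion is essentially contained in \cite{GK92,GK04,SK}. We need its exact form.

\medskip\noindent{\bf Proposition 1.} {\it A projector field preserves dissipation if and only if $\mu P=\mu$ on $\Omega$. If such a field is continuous at $\eq$, then $P=P^\perp$ there.}

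\medskip\noindent{\bf Proof.} Sufficiency is immediate. Let $\Psi\ne\eq$ and $\mu(x)>0$. The field
\begin{equation}\label{test}
J_x(\Phi)=\frac{(D_\Phi S)(x)}{\mu(x)}\,x
\end{equation}
is dissipative, and $J_x(\Psi)=x$. So $\mu P\geq0$ on the half-space $\{\mu>0\}$, which gives $\mu P=\lambda\mu$. Restriction to $T$ gives $\lambda=1$.

For the last statement, divide the identity $\mu(1-P)=0$ at $y=tv$ by $t$ and let $t\to0$. We get $\langle v|(1-P)x\rangle=0$ at $\eq$ for all $v\in T$ and $x\in E$. $\square$

\subsection{Counterexamples to uniqueness}

By Proposition 1, the admissible projectors away from equilibrium are exactly
\begin{equation}\label{all}
P=\GK+Z,\qquad Z:E\to T_0,\qquad Z|_T=0 .
\end{equation}
So uniqueness holds for curves and fails whenever $2\le m<\dim E$.

Smoothness does not restore it. Take $E=\R^3$, $S=-|x|^2/2$, and the plane $\Omega=\{(y_1,y_2,0)\}$. Here $\GK=P^\perp$. The polynomial projector field
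\begin{equation}
P_yx=(x_1-y_2x_3,\ x_2+y_1x_3,\ 0)
\end{equation}
satisfies $\mu(P_yx)=-y_1x_1-y_2x_2=\mu(x)$. It meets every hypothesis of \cite[Theorem 1]{GK04} and differs from $\GK$.

The example extends to all manifolds at once. Fix $\xi\in E^*$ and a bounded skew form $\omega$ on $E$. Define $Y\in T$ by $\langle Y|v\rangle=\omega(X,v)$ for $v\in T$, and put
\begin{equation}\label{skew}
Px=\GK x+\xi(Qx)\,Y .
\end{equation}
Since $\mu(Y)=\omega(X,X)=0$, this projector preserves dissipation. It depends only on $(\Psi,T)$, and the added term is smooth and vanishes where $X=0$. These properties survive the imposition of additional linear balances.

The Onsager relations do not select a projector either. If $J=\Lambda\mu$ with a symmetric nonnegative $\Lambda:E^*\to E$, then $\mu P=\mu$ gives $PJ=(P\Lambda P^*)(\mu|_T)$. The reduced mobility $P\Lambda P^*$ is symmetric and nonnegative for every projector (\ref{all}).

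\subsection{Two defects of the Gorban--Karlin projector}

Regard $\mu$ as a function of $y$, and define at $y=0$
\[
b(v,w)=\bigl(D^2\mu(v,w)\bigr)Q\in E^* .
\]
This is the second fundamental form of $\Omega$ in the conjugate variables.

\medskip\noindent{\bf Proposition 2.} {\it Near equilibrium,
\begin{equation}\label{exp}
\GK=P^\perp+\frac{y\otimes b(y,y)}{2|y|^2}+O(|y|^2).
\end{equation}
Thus $\GK$ is continuous at $\eq$. It is differentiable there if and only if $b(y,y)=|y|^2h$ for a fixed $h\in E^*$.}

\medskip\noindent{\bf Proof.} For tangent $w$ we have $D_w\mu=-\langle w|\cdot\rangle$, so $(D_w\mu)Q=0$ on $\Omega$. Differentiating this identity gives $(D_w\mu)(D_vQ)=-b(v,w)$ at $0$. The identity also gives $D_v\rho=\mu D_vQ$. Therefore
\begin{equation}\label{rho}
\rho=-\tfrac12 b(y,y)+O(|y|^3),
\end{equation}
and (\ref{exp}) follows from (\ref{GK}) and (\ref{euler}).

The middle term of (\ref{exp}) is homogeneous of degree one, so differentiability means that it is linear. Put $\beta(y)=b(y,y)/|y|^2$. Additivity of $y\otimes\beta(y)$ on independent vectors $y,y'$ gives $\beta(y)=\beta(y+y')=\beta(y')$. So linearity holds exactly when $\beta$ is constant. $\square$

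\medskip
For $2\le m<\dim E$, this condition fails for generic two-jets of $\Omega$. Indeed, adding $y_1y_2u$ to $F$, with $u\perp T$, changes $b(y,y)$ by $-2y_1y_2\langle u|\cdot\rangle$.

The second defect concerns \emph{independent subsystems}:
\[
E=\bigoplus E_i,\qquad S=\sum S_i(\Psi_i),\qquad \Omega=\prod\Omega_i,\qquad J=(J_i(\Psi_i))_i,
\]
where each $\Omega_i$ is an ansatz for $S_i$. A projector \emph{respects subsystems} if, for every such decomposition and all dissipative $J_i$, each $S_i$ is nondecreasing along the projected field.

\medskip\noindent{\bf Proposition 3.} {\it Let $\Omega=\Omega_1\times\Omega_2$ and $\rho_2\not\equiv0$ (for example, $b_2\ne0$). Then there is a dissipative $J_2$ such that the Gorban--Karlin projection of $(0,J_2)$ decreases $S_1$ at some points.}

\medskip\noindent{\bf Proof.} Choose $\Psi_2$ with $\rho_2\neq0$. The functionals $\mu_2$ and $\rho_2$ are independent, since only the second vanishes on $T_2$. Choose $x$ with $\mu_2(x)>0>\rho_2(x)$, and take $J_2=J_x$ from (\ref{test}). For every nonequilibrium $\Psi_1$, formula (\ref{GK}) gives
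\[
\frac{dS_1}{dt}=\frac{|X_1|^2}{|X_1|^2+|X_2|^2}\,\rho_2(x)<0 .\qquad\square
\]

So an isolated system at rest starts to lose entropy, only because it was written down together with another one.

\section{Universal rules: uniqueness and impossibility}

\subsection{The corrected uniqueness theorem}

A closed affine subspace $L$ with direction $L_0$ describes a set of linear balances. It defines a system $(U\cap L,S|_L)$ with its own equilibrium and ansatz manifolds. A \emph{rule} assigns a projector field $P^\Omega:L_0\to T$ to every ansatz of every such system. It may depend in any way on the whole of $\Omega$, $L$ and $S$. Consider three conditions.
\begin{description}
\item[D.] Each field preserves dissipation.
\item[C.] Each field is continuous at the equilibrium of its system.
\item[R.] (Reduction in stages.) If $L'\subset L$ and $\Omega'\subset\Omega$, then $\ker P^\Omega_\Psi\cap L_0'\subset\ker P^{\Omega'}_\Psi$ for all $\Psi\in\Omega'$.
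\end{description}
Condition {\bf R} says that a fast direction remains fast when the description is reduced further. For $L'=L$ it reads $P^{\Omega'}P^\Omega=P^{\Omega'}$.

\medskip\noindent{\bf Theorem 1.} {\it (a) $\GK$ is the only rule satisfying {\bf D}, {\bf C} and {\bf R}. For $\dim E\geq3$, none of these conditions can be omitted.

(b) $\GK$ is the only rule satisfying {\bf D} that is a function of $(T,\mu,\langle\,|\,\rangle)$ and is equivariant under linear isomorphisms.}

\medskip\noindent{\bf Proof.} (a) $\GK$ satisfies {\bf D} and {\bf C} by Propositions 1 and 2. It satisfies {\bf R} by (\ref{ker}), since $T_0'\subset T_0$.

Conversely, take a rule with these properties. Proposition 1 determines it at equilibria and on curves. So let $m\geq2$, and let $\Psi\in\Omega$ be a nonequilibrium point. Put $L_0'=L_0\cap\ker\mu$ and $L'=\Psi+L_0'$. Then $\Psi$ is the equilibrium of $L'$. By transversality, $\Omega\cap L'$ is a submanifold near $\Psi$, with tangent space $T_0$. A small piece $\Omega'$ of it is an ansatz in $L'$. Proposition 1 gives
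\[
\ker P^{\Omega'}_\Psi=\{x\in L_0':x\perp T_0\}=\ker\GK_\Psi,\qquad \ker P^\Omega_\Psi\subset L'_0 .
\]
By {\bf R}, $\ker P^\Omega_\Psi\subset\ker\GK_\Psi$. Both kernels are complements of $T$, so they coincide.

The rule $P^\perp$ satisfies {\bf C} and {\bf R}, and the rule (\ref{skew}) satisfies {\bf D} and {\bf C}. Formula (\ref{GK}) written with another scalar product satisfies {\bf D} and {\bf R}. For suitable choices, all three differ from $\GK$.

(b) Clearly $\GK$ is such a rule. Let $P_0$ be the orthogonal projector onto $T_0$. The involution $1-2P_0$ preserves $T$, $\mu$ and the scalar product, so it commutes with $P$. If $x\in\ker P$, then $P_0x\in\ker P\cap T=\{0\}$. Thus $x\perp T_0$, and $\mu(x)=0$ by {\bf D}. Now apply (\ref{ker}). $\square$

\medskip
The use of the hyperplane $L'$ comes from \cite{GK04}. The argument there applies the equilibrium result in $L'$ directly to the projector of $\Omega$. But that result concerns a projector field of the slice $\Omega'$, and dissipation on $\Omega$ says nothing about such a field. Condition {\bf R} supplies the missing link.

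\subsection{No pointwise rule is smooth}

\noindent{\bf Theorem 2.} {\it Let $2\le m<n=\dim E<\infty$, and let $S$ be any entropy with an equilibrium. There is no function $P(\Psi,T)$, continuous on the transversal pairs, that gives on every $m$-dimensional ansatz a dissipation-preserving field differentiable at $\eq$.}

\medskip\noindent{\bf Proof.} Suppose that such a function exists. Near $\eq$, use $\mu\in E^*$ as the coordinate, and write $\mu=(y,z)\in\R^m\times\R^{n-m}$. Let $W\subset E^*$ be the $m$-dimensional annihilator of $\ker P$. By Proposition 1, $\mu\in W$. At equilibrium, $W$ is the tangent space of the ansatz in these coordinates.

Fix $u\ne0$ in $\R^{n-m}$. For matrices $A$ with $\|A\|<1$, consider the manifolds
\[
\Omega^0_A:\ z=Ay,\qquad\qquad \Omega^1_A:\ z=Ay+y_1y_2u .
\]
On $\Omega_A^i$ and near $0$, the space $W$ is the graph of a matrix
\[
w_A^i(y)=A+\ell_A^i(y)+o(|y|),
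\]
with $\ell^i_A$ linear. The inclusion $\mu\in W$ means $w^i_A(y)y=z$. Hence
\begin{equation}\label{quad}
\ell^0_A(y)y=0,\qquad \ell_A^1(y)y=y_1y_2u .
\end{equation}

We need some uniformity in $A$. Extend the slope function continuously from graphs of norm at most $2$ to the whole Grassmannian. For large $N$, put
\[
h_N(A)=N\bigl(w^0_A(e_j/N)-A\bigr)_{j=1,2}.
\]
Nonzero points of $\Omega^0_A$ are transversal, because there $\mu=\langle v|\cdot\rangle$ with $v\in T$. So the functions $h_N$ are continuous. They converge pointwise to $h(A)=(\ell^0_A(e_j))_{j=1,2}$.

We now use Osgood's classical category argument. For each $k$, the closed sets
\[
C_{k,M}=\{A:\ \|h_N(A)-h_{N'}(A)\|\le1/k\ \text{ for all } N,N'\ge M\},\qquad M=1,2,\dots,
\]
cover the ball. By Baire's theorem, some point $A$ lies, for every $k$, in the interior of some $C_{k,M}$. Comparison with the continuous function $h_M$ shows that $h_N(A_N)\to h(A)$ whenever $A_N\to A$. Fix this $A$.

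At $y=e_1/N$, the manifolds $\Omega^1_A$ and $\Omega^0_{A_N}$, with $A_N=A+ue_2^T/N$, have the same point and the same tangent space. So they have the same $W$:
\[
A+\frac{\ell^1_A(e_1)}N=A+\frac{ue_2^T}N+\frac{\ell^0_A(e_1)}N+o(1/N).
\]
Thus $(\ell_A^1-\ell_A^0)(e_1)=ue_2^T$. In the same way, $(\ell_A^1-\ell_A^0)(e_2)=ue_1^T$. For $y=e_1+e_2$ we obtain $(\ell_A^1-\ell_A^0)(y)y=2u$, while (\ref{quad}) gives $u$. This is a contradiction. $\square$

\subsection{No local rule respects subsystems}

\noindent{\bf Lemma 1.} {\it If $P$ respects subsystems, then $\mu_iP=\mu_i$ for all $i$ at every point whose components are all nonequilibrium. If the $\Omega_i$ are curves, then $\ker P=\bigcap_i\ker\mu_i$ there.}

\medskip\noindent{\bf Proof.} Use a field (\ref{test}) in each subsystem. Then $\mu_iP\geq0$ on the cone where all $\mu_j>0$. So $\mu_iP$ vanishes on $\bigcap\ker\mu_j$ and is a linear combination of the $\mu_j$. The $\mu_j$ are independent on $T$, where $\mu_iP=\mu_i$. This proves the first claim. The second follows by counting codimensions. $\square$

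\medskip\noindent{\bf Theorem 3.} {\it Let $E=\R^4$ and $S=-|x|^2/2$. No rule in which $P_\Psi$ depends only on the germ of $\Omega$ at $\Psi$ respects subsystems.}

\medskip\noindent{\bf Proof.} Let $f$ be smooth and nondecreasing, with $f(0)=0$ and $f=1$ near $t=1$. The graph of $f$ is an ansatz in $\R^2$, since $t+f(t)f'(t)\ne0$ for $t\neq0$. Both manifolds
\[
\{(y_1,y_2,f(y_1),f(y_2))\},\qquad \{(y_1,y_2,f(y_2),f(y_1))\}
\]
are products of two such curves. Near $\Psi=(1,1,1,1)$, both coincide with the plane $x_3=x_4=1$. By Lemma 1, the kernels at $\Psi$ must be
\[
\{x_1+x_3=x_2+x_4=0\}\quad\text{and}\quad\{x_1+x_4=x_2+x_3=0\},
\]
respectively. These subspaces are different. $\square$

\medskip
With $f(t)=1+(t-1)^{2k+1}$, the same proof excludes rules that use finitely many derivatives of $\Omega$, even on polynomial manifolds.

\section{The potential projector}

\subsection{Transport along the entropic gradient flow}

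The missing information can be carried to $\Psi$ along the gradient flow on $\Omega$. Call an ansatz \emph{complete} if every trajectory of $X$ exists for $t\geq0$ and tends to $\eq$. This holds if the sets $\{\Psi\in\Omega:S\geq c\}$, $c\in S(\Omega)$, are compact, because $S$ strictly increases along nonconstant trajectories. Every ansatz contains a complete neighborhood of $\eq$, and products of complete manifolds are complete. The manifolds in the proof of Theorem 3 are complete.

\medskip\noindent{\bf Lemma 2.} {\it Let $\Omega$ be complete and let $B$ be a Banach space. Let $A:\Omega\to\mathcal L(B)$ and $r:\Omega\to B$ be smooth and vanish at $\eq$. Then
\begin{equation}\label{transport}
D_Xu=Au+r,\qquad u(\eq)=0,
\end{equation}
has exactly one $C^1$ solution. It is smooth, and it is analytic for analytic data. It has the same regularity with respect to finitely many parameters.}

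\medskip\noindent{\bf Proof.} We use the rescaling that linearizes Euler-like vector fields, as in \cite{BLM}. By (\ref{euler}), $X=-y+R(y)$ with $R=O(|y|^2)$. Put $\tau=e^{-t}$ and write a trajectory as $y(t)=\tau z(\tau)$. Along it, (\ref{transport}) becomes
\begin{equation}\label{resc}
\frac{dz}{d\tau}=-\frac{R(\tau z)}{\tau^2},\qquad
\frac{du}{d\tau}=-\frac{A(\tau z)}{\tau}\,u-\frac{r(\tau z)}{\tau}.
\end{equation}
The three quotients are smooth (analytic) in $(\tau,z)$, including at $\tau=0$. Indeed,
\[
\frac{R(\tau z)}{\tau^2}=\int_0^1(1-s)D^2R(s\tau z)(z,z)\,ds,\qquad
\frac{A(\tau z)}\tau=\int_0^1DA(s\tau z)z\,ds,
\]
and similarly for $r$.

The first right-hand side in (\ref{resc}) is $O(|z|^2)$. So, for $y$ in a small forward-invariant ball, the solution with $z(1)=y$ exists on $[0,1]$. The second equation is then linear, with regular coefficients on $[0,1]$. Any solution of (\ref{transport}) must equal at $y$ the value at $\tau=1$ of the solution that vanishes at $\tau=0$. This proves uniqueness in the ball.

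Conversely, define $u(y)$ as this value. The regularity of $u$ follows from the dependence of solutions of ordinary differential equations on data and parameters. Moving $y$ along its trajectory only rescales $\tau$. Hence $u$ satisfies the linear equation along each trajectory, which is (\ref{transport}).

Every trajectory enters the ball in finite time. The linear equation along this finite segment extends $u$ uniquely to all of $\Omega$, with the same regularity. When parameters are present, center the chart at the equilibrium. It is a nondegenerate maximum of $S|_\Omega$, so it depends regularly on them. $\square$

\subsection{Existence and uniqueness}

A \emph{conormal potential} is a smooth map $\nu:\Omega\to E^*$ with $\nu|_T=0$ at every point and $\nu(\eq)=0$. It generates the projector
\begin{equation}\label{pot}
P^\nu=P^\perp+K,\qquad Kx\in T,\qquad \langle Kx|v\rangle=(D_v\nu)(Qx)\quad(v\in T).
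\end{equation}
Thus the tilt of the fast subspace $\ker P^\nu$ away from the normal space is the covariant differential of $\nu$.

\medskip\noindent{\bf Theorem 4.} {\it On a complete ansatz there is exactly one conormal potential for which $P^\nu$ preserves dissipation. The resulting projector $\pot$ has the following properties.
\begin{enumerate}
\item It is smooth on all of $\Omega$, and analytic if $S$ and $\Omega$ are analytic. It depends on parameters with the same regularity.
\item On every product of complete manifolds, $\pot=\bigoplus_i\pot_i$. So it keeps independent subsystems independent and preserves the entropy production of each of them.
\item It is invariant under affine isomorphisms and under $S\mapsto aS+c$, $a>0$. It commutes with restriction to a balance subspace containing $\Omega$.
\item It equals $\GK$ on curves and on manifolds with $\rho\equiv0$, in particular on quasiequilibrium (MaxEnt) manifolds.
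\end{enumerate}}

\noindent{\bf Proof.} We have $\mu(Kx)=\langle X|Kx\rangle=(D_X\nu)(Qx)$. So the criterion $\mu P^\nu=\mu$ is equivalent to
\begin{equation}\label{cov}
(D_X\nu)Q=\rho .
\end{equation}
Put $\dot Q=D_XQ$. Differentiating $\nu=\nu Q$, we see that (\ref{cov}) implies
\begin{equation}\label{main}
D_X\nu=\nu\dot Q+\rho,\qquad\nu(\eq)=0 .
\end{equation}
Both $\dot Q$ and $\rho$ vanish at $\eq$. By Lemma 2 with $B=E^*$, equation (\ref{main}) has exactly one solution. This proves uniqueness.

For existence, we must check that this solution is conormal. Put $\eta=\nu P^\perp$. Differentiating $Q^2=Q$ gives $\dot QQ=P^\perp\dot Q$. Also $\rho P^\perp=0$ and $D_XP^\perp=-\dot Q$. Therefore
\[
D_X\eta=(\nu\dot Q+\rho)P^\perp-\nu\dot Q=-\nu\dot QQ=-\eta\dot Q .
\]
Since $\eta(\eq)=0$, Lemma 2 gives $\eta=0$. Now (\ref{main}) yields $(D_X\nu)Q=\eta\dot Q+\rho=\rho$, which is (\ref{cov}).

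Property 1 follows from Lemma 2. On a product, the scalar product and $P^\perp$ split into direct sums. The conormal potential $\nu(x)=\sum_i\nu_i(x_i)$ generates $\bigoplus\pot_i$, which preserves dissipation. Uniqueness gives property 2.

Similarly, an affine isomorphism transports $\nu$, the change $S\mapsto aS+c$ replaces $\nu$ by $a\nu$, and a balance restricts $\nu$ to $L_0$. Uniqueness gives property 3.

On curves, Proposition 1 leaves only one continuous projector field. If $\rho\equiv0$, then $\nu=0$ and $\pot=P^\perp=\GK$. That $\rho\equiv0$ on quasiequilibrium manifolds is \cite[Proposition 4]{GK04}. $\square$

\medskip
The construction does not need to know a decomposition into subsystems. It respects all decompositions at once. Near equilibrium, (\ref{rho}) and (\ref{main}) give $\nu=\frac14b(y,y)+O(|y|^3)$, so
\[
\langle Kx|v\rangle=\tfrac12\,b(y,v)(x)+O(|y|^2).
\]
This term, linear in $y$, replaces the singular term in (\ref{exp}).

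\medskip\noindent{\bf Corollary 1.} {\it Every ansatz, complete or not, carries a smooth dissipation-preserving projector field. For $2\le m<\dim E$, such fields form an infinite-dimensional affine space.}

\medskip\noindent{\bf Proof.} The conditions ${\rm im}\,P\subset T$, $P|_T=1$ and $\mu P=\mu$ are affine in $P$. Glue $\pot$ near $\eq$ to $\GK$ elsewhere by a partition of unity. Any smooth $Z$ as in (\ref{all}), supported away from $\eq$, can then be added. $\square$

\medskip
In gas kinetics the ansatz contains a whole family of equilibria, and the conserved moments must survive the projection too.

\medskip\noindent{\bf Corollary 2.} {\it Let $M:E\to\R^k$ be bounded and linear, and let $\Omega$ be a finite-dimensional submanifold on which $M$ is a submersion. Suppose that each level set of $M$ in $\Omega$ is a complete ansatz for the system with balances $M={\rm const}$. Then $\Omega$ carries a smooth projector field with $MP=M$ and $\mu P=\mu$. It is analytic for analytic data.}

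\medskip\noindent{\bf Proof.} Locally choose a smooth (analytic) linear map $e:\R^k\to T$ with $Me=1$. Put $Px=eMx+\pot(x-eMx)$, where $\pot$ belongs to the level set through $\Psi$. This is a projector onto $T$ with the two required identities. Its kernel is $\ker\pot$, so it does not depend on $e$. Regularity follows from Theorem 4, with the value of $M$ as the parameter. $\square$

\subsection{Independent subsystems force the potential form to first order}

The form (\ref{pot}) was a choice. We show that, near flat manifolds, the second law for subsystems makes the same choice.

Let $E=\R^m\oplus\R^k$ and $S=-|x|^2/2$. Let $\mathcal F$ be the space of finite sums of ridge functions $u\,\varphi(a\cdot y)$, where $u\in\R^k$, $a\in\R^m$, and $\varphi$ is smooth, with $\varphi(0)=0$ and $\varphi'$ bounded. This space contains all trigonometric polynomials that vanish at $0$. So it is dense, in every $C^r$ norm on compact sets, among smooth maps that vanish at $0$.

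For $f\in\mathcal F$ we have $\|Df^Tf\|\le C\|y\|$. Hence the graph of $\varepsilon f$ is a complete ansatz for small $\varepsilon$. A rule projects a vector $J=(J',J'')$ to a velocity $\dot y$ on this graph.

\medskip\noindent{\bf Theorem 5.} {\it Suppose that a rule gives continuous fields on complete ansatz manifolds and respects subsystems. Suppose that, for each $y$ and $J$, the derivative of $\dot y$ at $\varepsilon=0$ exists and is linear in $f\in\mathcal F$. Then
\begin{equation}\label{secant}
\dot y=J'+\varepsilon\left(\int_0^1Df(ty)\,dt\right)^{\!T}J''+o(\varepsilon).
\end{equation}
The rule $\pot$ satisfies these hypotheses.}

\medskip\noindent{\bf Proof.} By linearity, it suffices to treat one ridge function. In suitable orthonormal coordinates it is $f=u\,\varphi(y_1)$. The graph is then the product of a curve in $\R e_1\oplus\R^k$ and the lines $\R e_j$, $j\geq2$. Where all $y_j\ne0$, Lemma 1 gives $\dot y_j=J'_j$ for $j\geq2$, and
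\[
\bigl(y_1+\varepsilon^2|u|^2\varphi\varphi'\bigr)\dot y_1=y_1J'_1+\varepsilon\varphi\;u\cdot J'' .
\]
Divide by $y_1$ and use $\varphi(y_1)/y_1=\int_0^1\varphi'(ty_1)\,dt$. The resulting formula extends to all $y$ by continuity, and it gives (\ref{secant}).

The rule $\pot$ is continuous and respects subsystems by Theorem 4. It depends smoothly on $(\varepsilon_1,\varepsilon_2)$ for the graphs of $\varepsilon_1f_1+\varepsilon_2f_2$. So its first variation is linear in $f$. $\square$

\medskip
The matrix in (\ref{secant}) is the differential of $\int_0^1f(ty)\,dt/t$. So a potential, and an integral along the path to equilibrium, appear in every such rule.

\subsection{Example: kinetics with four states}

Consider any kinetic equation for a probability vector $p\in\R^4$ with entropy $S=-\sum p_i\ln(4p_i)$. Take the linear ansatz
\[
p=\tfrac14(1+a,\,1-a,\,1+c,\,1-c),\qquad |a|,|c|<1 .
\]
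On it $S=s(a)+s(c)$, where $s(0)=0$ and $s'(a)=-\frac12\operatorname{artanh}a$. The induced metric is $da^2/(2(1-a^2))+dc^2/(2(1-c^2))$. Under the gradient flow, $\operatorname{artanh}a$ and $\operatorname{artanh}c$ decay as $e^{-t}$, so the ansatz is complete.

The conormal space is spanned by $\ell(x)=x_1+x_2-x_3-x_4$, and
\[
Qx=\ell(x)\,(p_1,p_2,-p_3,-p_4),\qquad \rho=(s(a)-s(c))\,\ell .
\]
Equation (\ref{cov}) is solved by $\nu=(g(a)-g(c))\ell$, where $g(0)=0$ and $2(1-a^2)s'(a)g'(a)=s(a)$. In the coordinates $(a,c)$,
\[
Kx=\ell(x)\left(\frac{s(a)}{s'(a)},\,-\frac{s(c)}{s'(c)}\right).
\]
Since $s(a)-as'(a)=-\frac14\ln(1-a^2)$, the reduced equations are
\begin{equation}
\dot a=2(J_1-J_2)+\frac{\ln(1-a^2)}{2\operatorname{artanh}a}\,\ell(J),\qquad
\dot c=2(J_3-J_4)-\frac{\ln(1-c^2)}{2\operatorname{artanh}c}\,\ell(J).
\end{equation}
Their coefficients are analytic on the whole square, and they reproduce the entropy production of every $J$ exactly. The Gorban--Karlin projector has, in place of $Kx$, a term with leading part
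\[
\frac{a^2-c^2}{2(a^2+c^2)}\,\ell(x)\,(a,c),
\]
which is not differentiable at equilibrium.

\section*{Conclusion: reduction in stages or independence of subsystems}

The second law for the whole system imposes one condition on a projector, $\mu P=\mu$, and this fixes the projector only on curves. In higher dimensions one more principle is needed, and two natural principles exclude each other.

Reduction in stages leads uniquely to the Gorban--Karlin projector. It is local and cheap to evaluate, but it is generically nonsmooth and it couples independent systems.

Independence of subsystems requires a nonlocal rule, and the potential projector provides one. Its smoothness matters for methods that differentiate the projector, such as the short memory approximation of \cite{GK04}. It has two costs: condition {\bf R} is lost, and each evaluation requires solving (\ref{main}) along a gradient trajectory and differentiating the solution.

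Some questions are left unanswered:
\begin{itemize}
\item Theorem 4 gives uniqueness among projectors of the form (\ref{pot}). Theorem 5 derives this form from the second law only to first order and for quadratic entropy. Is there a physical requirement that forces it to all orders?
\item The phase space may be infinite-dimensional here, but the ansatz may not. When does the construction extend to infinite-dimensional ansatz manifolds?
\item For which ansatz manifolds does the potential projector preserve hyperbolicity of the transport term?
\end{itemize}

\begin{thebibliography}{9}
\bibitem{GK04} A.N. Gorban, I.V. Karlin, Uniqueness of thermodynamic projector and kinetic basis of molecular individualism, Physica A 336 (2004) 391--432; arXiv:cond-mat/0309638.
\bibitem{GK92} A.N. Gorban, I.V. Karlin, Thermodynamic parameterization, Physica A 190 (1992) 393--404.
\bibitem{GK14} A.N. Gorban, I.V. Karlin, Hilbert's 6th problem: exact and approximate hydrodynamic manifolds for kinetic equations, Bull. Amer. Math. Soc. 51 (2014) 187--246.
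\bibitem{SK} S.V. Stasenko, A.N. Kirdin, Preservation of dissipativity in dimensionality reduction, arXiv:2410.11889 (2024).
\bibitem{JL} Z. Jin, R. Li, Natural model reduction for kinetic equations, arXiv:2310.12799 (2023).
\bibitem{Sch} P. Schulze, Structure-preserving model reduction for port-Hamiltonian systems based on a special class of nonlinear approximation ansatzes, arXiv:2302.06479 (2023).
\bibitem{GM} S. Glas, H. Mu, Structure-preserving generalized manifold Galerkin reduction for port-Hamiltonian systems, arXiv:2603.08656 (2026).
\bibitem{BLM} H. Bursztyn, H. Lima, E. Meinrenken, Splitting theorems for Poisson and related structures, J. Reine Angew. Math. 754 (2019) 281--312; arXiv:1605.05386.
\end{thebibliography}

\end{document}
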